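\documentclass[a4paper]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{conjecture}[proposition]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{Mat}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\begin{center}
\LARGE
\textbf{A short proof of the Liebeck-Nikolov-Shalev \\ conjecture for groups of Lie type}
\bigskip\bigskip
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{minipage}{110mm}
\small
\textbf{Abstract.} Let $A$ be a subset of size at least $2$ in a finite simple group $G$ of Lie type, and put $L=\frac{\log|G|}{\log|A|}$. Dona \cite{Don24} showed that some product of $O_{\varepsilon}(L^{1+\varepsilon})$ conjugates of $A$ and $A^{-1}$ equals $G$. Gill, Lifshitz, Pyber, and Szab\'o \cite{GLPS24} and Lifshitz \cite{Lif24} showed that $O(L)$ conjugates of $A$ suffice, as conjectured by Liebeck, Nikolov, and Shalev.

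We give a short deduction of the sharp bound $O(L)$ from the Liebeck-Shalev theorem on powers of a conjugacy class. It uses no product theorem, no skew product theorem, and none of the Larsen-Tiep character bounds.
\medskip

\textbf{Keywords.} Growth, product decompositions, classical groups.
\medskip

\textbf{MSC2020.} 20D06, 20G40, 20P05.
\end{minipage}
\medskip

\section{Introduction}

How many conjugates of a set $A$ must be multiplied together to obtain a whole finite simple group $G$? Counting shows that at least $\frac{\log|G|}{\log|A|}$ are needed. For normal subsets, Liebeck and Shalev \cite{LS01} proved that this is the right order of magnitude. Liebeck, Nikolov, and Shalev \cite{LNS12} then predicted that normality is irrelevant.

\begin{conjecture}\label{co:lns}
For some absolute constant $N$, every subset $A$ of size at least $2$ in a non-abelian finite simple group $G$ has at most $N\frac{\log|G|}{\log|A|}$ conjugates whose product is $G$.
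\end{conjecture}

For $G$ of Lie type and rank $r$, the following bounds on the number of factors have been obtained, where $L=\frac{\log|G|}{\log|A|}$:
\begin{align}
N(r)L & \text{\ \ \ \ \ in \cite[Thm.~1.3]{GPSS13},} \label{eq:gpss} \\
N_{\varepsilon}L^{1+\varepsilon} & \text{\ \ \ \ \ in \cite[Thm.~1.2]{Don24}, allowing conjugates of $A^{-1}$,} \label{eq:dona} \\
NL & \text{\ \ \ \ \ in \cite{Lif24}, which also treats alternating groups.} \label{eq:lif}
\end{align}
The proofs of \eqref{eq:dona} and \eqref{eq:lif} both quote the main results of \cite{GLPS24}, which settle the case $|A|\geq|G|^{c}$. In addition, \eqref{eq:dona} needs \eqref{eq:gpss}, the rapid growth theorem of \cite{DMP24}, and a succession of growth arguments for sets of different sizes, while \eqref{eq:lif} needs the character bounds of Larsen and Tiep \cite{LT24}. We prove the following without any of these results.

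\begin{theorem}\label{th:main}
Conjecture~\ref{co:lns} holds for the finite simple groups of Lie type.
\end{theorem}

Since $L\geq 1$, this contains \eqref{eq:dona}, with $N_{\varepsilon}$ independent of $\varepsilon$ and with no use of $A^{-1}$. The statement is the Lie type case of \eqref{eq:lif}; our contribution is the proof.

\section{Strategy}

We multiply conjugates of $A$ greedily, for as long as each new factor enlarges the product $|A|^{\delta}$ times, where $\delta$ is a small constant. After at most $L/\delta$ steps we are stuck at a set $B$. It is enough to show that boundedly many conjugates of $B$ multiply to $G$.

To this end, let $\varphi(x)$ be the probability that a random element of $B$ remains in $B$ when multiplied by a random conjugate of $x$. Being stuck forces $\varphi(x)\geq\frac{1}{4}|A|^{-\delta}$ for many $x$. In a classical group of dimension $n$ over $\F_{q}$, this gives an element $x$ of some support $s\geq 1$ with $\varphi(x)\geq q^{-9\delta ns}$.

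Now let $y$ be a product of about $\frac{n}{10s}$ random conjugates of $x^{\pm 1}$. By convexity the mean of $\varphi(y)$ is at least $q^{-\delta n^{2}}$. By linear algebra, the probability that $y$ has small support is much lower than that. So $\varphi$ is large on a large conjugacy class, that is, a translate of $B$ is dense in that class. This single step replaces all growth at intermediate sizes, and it is the reason why no $\varepsilon$ is lost.

A bounded power of the class is $G$, so a bounded product of conjugates of $B$ is dense in $G$. Dense sets are handled by Fourier analysis on a space of matrices.

Several ideas here come from earlier work. Second moment arguments for products of conjugates appear in \cite{GLPS24}, \cite{Lif24} and \cite{Don24}, and growth is passed from a class to its dense subsets in \cite[\S 3]{GLPS24} and \cite[\S 4]{Don24}. Increasing the support by random products is due to Larsen and Tiep \cite[\S 5]{LT24}, who use it on the way to their character bounds. The plan of \S\ref{se:dense} is that of the abelian Fourier argument for very large sets in \cite{GLPS24}. We prove the versions we need. The saving comes from applying the support argument directly to $\varphi$, rather than to characters.

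\section{Tools}

We quote four results. The first is \cite[Thm.~1.1]{LS01}, needed only for single classes.

\begin{theorem}\label{th:ls}
There is an absolute constant $c\geq 1$ such that $C^{M}=G$ whenever $C$ is a nontrivial conjugacy class of a non-abelian finite simple group $G$ and $M\geq c\frac{\log|G|}{\log|C|}$.
\end{theorem}

The second is used only in bounded rank. There, every nontrivial complex representation has degree at least $|G|^{\kappa}$ for a fixed $\kappa>0$, by \cite{LS74}. We apply this to the permutation representation on a class, and in Gowers's trick (\cite{Gow08}, \cite[Cor.~1]{NP11}).

\begin{proposition}\label{pr:gowers}
For every $r_{0}$ there is $0<\kappa<1$ with the following property. In a finite simple group $G$ of Lie type of rank at most $r_{0}$, every nontrivial class has size at least $|G|^{\kappa}$, and $X^{3}=G$ for every subset $X$ with $|X|>|G|^{1-\kappa/3}$.
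\end{proposition}

The groups of large rank are \emph{classical}: $G$ is the image in $\mathrm{PGL}(V)$ of
\begin{equation*}
\Gamma=\SL(V),\ \mathrm{SU}(V),\ \mathrm{Sp}(V)\ \text{or}\ \Omega(V),\qquad V=\F_{q}^{n}.
\end{equation*}
Thus $q$ is a square in the unitary case. In the orthogonal case we may take $n$ even if $q$ is even. \emph{Whenever $G$ is called classical below, we use this notation and assume that $n$ exceeds a sufficiently large absolute constant.}

The last two results are \cite[Thm.~1]{Nik07} and the unitriangular factorization of \cite{VSS12}. In the former, $d$ is the Witt index of $V$, except in the linear case, where $H=G$ and $d=n$.

\begin{theorem}\label{th:nik}
A classical group $G$ is a product of $200$ conjugates of a subgroup $H$ that is a central quotient of $\SL_{d}(q)$, for some $d\geq n/3$.
\end{theorem}

\begin{proposition}\label{pr:unip}
Every element of $\SL_{d}(q)$ is a product of four unipotent matrices.
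\end{proposition}

Finally, call any set $gAh$ with $g,h\in G$ a \emph{translate} of $A$. A product of $m$ translates of $A$ has the form $A^{g_{1}}\cdots A^{g_{m}}z$ with $z\in G$. Hence it suffices to prove Theorem~\ref{th:main} with translates in place of conjugates.

\section{The case $|X|\geq q^{-n^{2}/300}|G|$}\label{se:dense}

A dense subset of $G$ has a translate that is dense in any given subgroup. We use a subgroup that is an additive group of matrices, where the problem is easy.

\begin{lemma}\label{le:fourier}
Let $d=k+l\geq 140$, and let $S\subseteq\Mat_{k\times l}(\F_{q})$ with $|S|\geq q^{d^{2}/5}$. Then $\Mat_{k\times l}(\F_{q})=\sum_{i=1}^{80}g_{i}Sh_{i}$ for some $g_{i}\in\SL_{k}(q)$ and $h_{i}\in\SL_{l}(q)$.
\end{lemma}

\begin{proof}
At most $q^{dj}$ matrices of shape $k\times l$ (or $l\times k$) have rank $\leq j$, since they factor through $\F_{q}^{j}$. Fix a nontrivial additive character $\psi$ of $\F_{q}$. For $\xi\in\Mat_{l\times k}(\F_{q})$ of rank $\rho\geq 1$, put
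\begin{equation*}
f_{g,h}(\xi)=\Ex_{D\in S}\,\psi(\tr(gDh\xi)).
\end{equation*}
First let $g,h$ be independent and uniform among \emph{all} square matrices of sizes $k,l$. For any fixed $k\times l$ matrix $D$, the mean of $\psi(\tr(gDh\xi))$ is the probability that $Dh\xi=0$, namely $q^{-\rho\rk D}$. Splitting according to whether $\rk(D-D')\leq d/10$, we get
\begin{equation*}
\Ex_{g,h}|f_{g,h}(\xi)|^{2}=\Ex_{D,D'\in S}\,q^{-\rho\rk(D-D')}\leq\frac{q^{d^{2}/10}}{|S|}+q^{-\rho d/10}\leq 2q^{-\rho d/10}.
\end{equation*}
A random square matrix has determinant $1$ with probability at least $\frac{1}{4q}\geq q^{-3}$. So for $(g,h)$ uniform in $\SL_{k}(q)\times\SL_{l}(q)$ the mean square is at most $q^{7-\rho d/10}\leq q^{-\rho d/20}$, and $\Ex|f_{g,h}(\xi)|\leq q^{-\rho d/40}$. For $80$ independent such pairs,
\begin{equation*}
\Ex\sum_{\xi\neq 0}\prod_{i=1}^{80}|f_{g_{i},h_{i}}(\xi)|\leq\sum_{\rho\geq 1}q^{\rho d}q^{-2\rho d}<1.
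\end{equation*}
Fix pairs for which the sum over $\xi\neq 0$ is less than $1$. By Fourier inversion, the convolution of the uniform measures on the sets $g_{i}Sh_{i}$ is positive everywhere.
\end{proof}

To return to $G$ we only need some Gaussian elimination.

\begin{proposition}\label{pr:dense}
There is an absolute constant $b$ such that, if $G$ is classical and $X\subseteq G$ has $|X|\geq q^{-n^{2}/300}|G|$, then $G$ is a product of $b$ translates of $X$.
\end{proposition}

\begin{proof}
Take $H,d$ from Theorem~\ref{th:nik}, and put $k=\lfloor d/2\rfloor$ and $l=d-k$. Let $U^{+},U^{-}\leq\SL_{d}(q)$ be the upper and lower block unitriangular groups with diagonal blocks of sizes $k,l$. They embed in $H$. Some translate of $X$ meets $U^{+}\cong\Mat_{k\times l}(\F_{q})$ in at least $q^{kl-n^{2}/300}\geq q^{d^{2}/5}$ elements, and conjugation by block diagonal matrices induces all maps $D\mapsto gDh$ with $\det g=\det h=1$. By Lemma~\ref{le:fourier}, $U^{+}$ lies in a product of $80$ translates of $X$. The same holds for $U^{-}$. It remains to check that
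\begin{equation*}
\SL_{d}(q)=(U^{+}U^{-}U^{+}U^{-}U^{+})^{8},
\end{equation*}
for then $b=200\cdot 40\cdot 80$ works.

A unipotent Jordan block is similar to $(1+\sum_{i\text{ odd}}e_{i,i+1})(1+\sum_{i\text{ even}}e_{i,i+1})$, where the $e_{i,j}$ are matrix units. So by Proposition~\ref{pr:unip} every element of $\SL_{d}(q)$ is a product of eight matrices $1+E$ with $E^{2}=0$. For such an $E$, choose a $k$-dimensional space $W$ with $\im E\subseteq W\subseteq\ker E$, and write a basis of $W$ as the columns of a $d\times k$ matrix. An element of $U^{+}$ makes the top $k\times k$ block invertible, and then an element of $U^{-}$ clears the bottom block. Thus some $u\in U^{-}U^{+}$ sends $W$ to the span of the first $k$ coordinate vectors, and $1+E\in u^{-1}U^{+}u$.
\end{proof}

\section{Elements of large support}\label{se:support}

In this section $G$ is classical. The \emph{support} of $x\in G$ is the least rank of a matrix $E$ such that $1+E\in\mathrm{GL}(V)$ represents $x$ in $\mathrm{PGL}(V)$. At most $q^{2ns}$ elements have support $\leq s$.

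We need two facts: large support implies a large class, and random products have large support. Both follow by revealing a random element of $\Gamma$ one vector at a time, a method used in \cite{EJ22} and \cite{LT24}. A crude form of the orbit estimate of \cite[\S 2]{LT24} is enough.

\begin{lemma}\label{le:orbit}
Let $v_{1},\ldots,v_{j}\in V$ be linearly independent, with $j\leq n/10$, and let $g\in\Gamma$ be uniform. Given $gv_{1},\ldots,gv_{j-1}$, the vector $gv_{j}$ takes each value with probability at most $q^{-3n/10}$. The same holds in the dual space $V^{*}$.
\end{lemma}

\begin{proof}
Put $W=\langle v_{1},\ldots,v_{j-1}\rangle$. We must show that the orbit of $v_{j}$ under the pointwise stabilizer of $W$ in $\Gamma$ has size at least $q^{3n/10}$. In the linear case, give $V$ the zero form. In all cases $V$ has a totally singular subspace of dimension $\geq n/2-1$, hence one of dimension $\geq 2n/5-1$ orthogonal to $v_{1},\ldots,v_{j}$. For every $t$ in the latter with $v_{j}+t\notin W$, Witt's lemma gives an isometry fixing $W$ pointwise and sending $v_{j}$ to $v_{j}+t$. As $\Gamma$ has index at most $2q$ in the isometry group, the orbit has size at least $(q^{2n/5-1}-q^{n/10})/2q\geq q^{3n/10}$. Finally, $\Gamma$ acts on $V^{*}$ as a group of the same type.
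\end{proof}

The first fact is well known; sharper estimates are in \cite{LS99} and \cite[\S 6]{LT24}.

\begin{lemma}\label{le:class}
If $y\in G$ has support at least $n/40$, then $|y^{G}|\geq q^{n^{2}/400}\geq|G|^{1/400}$.
\end{lemma}

\begin{proof}
Lift $y$ to $\Gamma$. If $W\leq V$ has dimension $\leq n/50$, then at most $(q+1)q^{n-n/40+n/50}<q^{n}$ vectors $v$ satisfy $v\in W$ or $(y-\lambda)v\in W$ for some $\lambda\in\F_{q}$. So we can greedily choose linearly independent vectors $v_{1},yv_{1},\ldots,v_{t},yv_{t}$ with $t=\lfloor n/100\rfloor$. If $g$ commutes with $y$, then each $g(yv_{i})=y(gv_{i})$ is determined by $gv_{i}$. By Lemma~\ref{le:orbit}, a uniform $g\in\Gamma$ therefore commutes with $y$ with probability at most $q^{-3nt/10}$. Factoring out scalars, $|y^{G}|\geq q^{3nt/10-1}\geq q^{n^{2}/400}$.
\end{proof}

The second is a version of the support growth of \cite[\S 5]{LT24}. The rank inequality in its proof is essentially Scott's \cite{Sco77}. For $x\in G$, let $\mu_{x}$ be the uniform distribution on $x^{G}\cup(x^{-1})^{G}$.

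\begin{lemma}\label{le:random}
Let $x\in G$ have support $s$, and suppose that $n/20\leq ms\leq n/10$. If $x_{1},\ldots,x_{m}$ are independent with distribution $\mu_{x}$, then $x_{1}\cdots x_{m}$ has support less than $n/40$ with probability at most $q^{-n^{2}/500}$.
\end{lemma}

\begin{proof}
Represent $x$ by $1+E$ with $\rk E=s$. The matrix $(1+E)^{-1}-1$ has the same image and kernel as $E$. So we may represent $x_{i}$ by $1+E_{i}$, where $\im E_{i}=g_{i}\im E$ and $\ker E_{i}=g_{i}\ker E$ for independent uniform $g_{i}\in\Gamma$. Put $I=\sum_{i}\im E_{i}$ and $K=\bigcap_{i}\ker E_{i}$.

Fix a basis $v_{1},\ldots,v_{s}$ of $\im E$, and reveal the $ms$ vectors $g_{i}v_{j}$ in turn. By Lemma~\ref{le:orbit}, each lies in the span of its predecessors with conditional probability at most $q^{n/10}q^{-3n/10}=q^{-n/5}$. If $\dim I<\frac{3}{4}ms$, this happens at least $n/80$ times, an event of probability at most $2^{ms}q^{-n^{2}/400}$. The same argument applies to the annihilators of the spaces $\ker E_{i}$ in $V^{*}$. So, outside an event of probability at most $2^{ms+1}q^{-n^{2}/400}\leq q^{-n^{2}/500}$, both $\dim I$ and $\codim K$ are at least $\frac{3}{4}ms$.

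Assume that they are, and put $y_{i}=(1+E_{1})\cdots(1+E_{i})$, with $y_{0}=1$. Then $y_{m}-1=\sum_{i}y_{i-1}E_{i}$ is the composition of the maps
\begin{equation*}
V\longrightarrow\bigoplus_{i}\im E_{i}\longrightarrow V,\qquad v\mapsto(E_{i}v)_{i},\qquad(w_{i})_{i}\mapsto\sum_{i}y_{i-1}w_{i}.
\end{equation*}
The first has kernel $K$. The second has image $I$, because $y_{i-1}w_{i}\equiv w_{i}$ modulo $\sum_{j<i}\im E_{j}$. The middle space has dimension $ms$, so
\begin{equation*}
\rk(y_{m}-1)\geq\codim K+\dim I-ms\geq ms/2\geq n/40.
\end{equation*}
For $\lambda\neq 1$ the map $\lambda y_{m}-1$ is injective on $K$, so it has rank at least $9n/10$. Hence the support is at least $n/40$.
\end{proof}

\section{The main theorem}\label{se:main}

The three lemmas below hold in any finite group $G$. Fix $A\subseteq G$ with $|A|\geq 2$ and $0<\delta\leq\frac{1}{4}$, and put $L=\frac{\log|G|}{\log|A|}$.

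Start from $B=A$, and replace $B$ by $BA^{g}$ as long as some $g$ gives $|BA^{g}|>|A|^{\delta}|B|$. With $i$ factors we have $|A|^{\delta i}\leq|B|\leq|G|$. So the process ends at a product $B$ of at most $L/\delta$ conjugates of $A$ such that
\begin{equation}\label{eq:stuck}
|BA^{g}|\leq|A|^{\delta}|B|\qquad\text{for all $g\in G$.}
\end{equation}
For this $B$, define
\begin{equation*}
\varphi(x)=\Ex_{g\in G}\frac{|B\cap Bx^{g}|}{|B|}.
\end{equation*}
This is a class function with values in $[0,1]$, and $\varphi(x^{-1})=\varphi(x)$. We first see what \eqref{eq:stuck} says about it.

\begin{lemma}\label{le:popular}
At least $|A|^{1/4}$ elements $x\in G$ have $\varphi(x)\geq\frac{1}{4}|A|^{-\delta}$.
\end{lemma}

\begin{proof}
The function $\sum_{a\in A}1_{Ba^{g}}$ has total mass $|A||B|$ and vanishes outside $BA^{g}$. By Cauchy-Schwarz and \eqref{eq:stuck},
\begin{equation*}
\sum_{a,a'\in A}|Ba^{g}\cap B(a')^{g}|\geq|A|^{2-\delta}|B|.
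\end{equation*}
Averaging over $g$, we find $a'\in A$ with $\sum_{a\in A}\varphi(a(a')^{-1})\geq|A|^{1-\delta}$. The terms below $\frac{1}{4}|A|^{-\delta}$ contribute at most $\frac{1}{4}|A|^{1-\delta}$. So there are at least $\frac{3}{4}|A|^{1-\delta}\geq|A|^{1/4}$ other terms.
\end{proof}

Next, large values of $\varphi$ persist under random products.

\begin{lemma}\label{le:jensen}
If $m$ is even and $x_{1},\ldots,x_{m}$ are independent with distribution $\mu_{x}$, then $\Ex\,\varphi(x_{1}\cdots x_{m})\geq\varphi(x)^{m}$.
\end{lemma}

\begin{proof}
The operator $Tf(z)=\Ex f(zx_{1})$ on $\ell^{2}(G)$ is self-adjoint, as $\mu_{x}$ is symmetric. Let $f$ be the unit vector $|B|^{-1/2}1_{B}$. Since $\mu_{x}$ is invariant under conjugation, $\langle T^{j}f,f\rangle=\Ex\,\varphi(x_{1}\cdots x_{j})$ for $1\leq j\leq m$. Expanding $f$ in an orthonormal eigenbasis of $T$, the convexity of $t\mapsto t^{m}$ gives $\langle T^{m}f,f\rangle\geq\langle Tf,f\rangle^{m}=\varphi(x)^{m}$.
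\end{proof}

Lastly, a large value of $\varphi$ on a large class produces a dense set.

\begin{lemma}\label{le:transfer}
If the class $C=y^{G}$ satisfies $C^{M}=G$, then some product $X$ of $M$ translates of $B$ has $|X|\geq\varphi(y)^{M}|G|$.
\end{lemma}

\begin{proof}
The mean of $|u^{-1}B\cap C|/|C|$ over $u\in B$ is $\varphi(y)$, so some translate $B'$ of $B$ has $|B'\cap C|\geq\varphi(y)|C|$. Let $X=(B')^{g_{1}}\cdots(B')^{g_{M}}$ with independent uniform $g_{i}\in G$. Given $z\in G$, fix one factorization $z=c_{1}\cdots c_{M}$ with $c_{i}\in C$. With probability at least $\varphi(y)^{M}$ we have $c_{i}\in(B')^{g_{i}}$ for all $i$, and then $z\in X$. Thus $\Ex|X|\geq\varphi(y)^{M}|G|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $c$ be the constant of Theorem~\ref{th:ls}.

\emph{Large rank.} Put $M=\lceil 400c\rceil$ and $\delta=\frac{1}{3000M}$. Let $G$ be classical, with $n$ large enough for the results above and with $\delta n\geq 2$. Among the elements given by Lemma~\ref{le:popular}, let $x$ have the largest support, say $s$. Then $q^{2ns}\geq|A|^{1/4}>1$, so $s\geq 1$ and
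\begin{equation*}
\varphi(x)\geq\tfrac{1}{4}q^{-8\delta ns}\geq q^{-9\delta ns}.
\end{equation*}
We claim that
\begin{equation}\label{eq:claim}
\varphi(y)\geq q^{-9\delta n^{2}}\quad\text{for some $y$ of support at least $n/40$.}
\end{equation}
If $s\geq n/40$, take $y=x$. Otherwise there is an even $m$ with $n/20\leq ms\leq n/10$, and Lemma~\ref{le:jensen} gives $\Ex\,\varphi(x_{1}\cdots x_{m})\geq q^{-\delta n^{2}}$. By Lemma~\ref{le:random}, products of support less than $n/40$ contribute at most $q^{-n^{2}/500}$ to this mean. So some other product $y$ has $\varphi(y)\geq q^{-\delta n^{2}}-q^{-n^{2}/500}\geq q^{-9\delta n^{2}}$, proving \eqref{eq:claim}.

By Lemma~\ref{le:class} and Theorem~\ref{th:ls} we have $(y^{G})^{M}=G$. Lemma~\ref{le:transfer} now yields a product $X$ of $M$ translates of $B$ with
\begin{equation*}
|X|\geq q^{-9\delta Mn^{2}}|G|\geq q^{-n^{2}/300}|G|.
\end{equation*}
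By Proposition~\ref{pr:dense}, $G$ is a product of at most $bML/\delta$ translates of $A$.

\emph{Bounded rank.} The remaining groups have rank at most an absolute constant $r_{0}$. Take $\kappa$ from Proposition~\ref{pr:gowers}, and put instead $M=\lceil c/\kappa\rceil$ and $\delta=\frac{\kappa}{4M}$. Lemma~\ref{le:popular} gives $x\neq 1$ with $\varphi(x)\geq\frac{1}{4}|G|^{-\delta}$, and $(x^{G})^{M}=G$ by Theorem~\ref{th:ls}. The set $X$ of Lemma~\ref{le:transfer} then has $|X|\geq 4^{-M}|G|^{1-\kappa/4}$. Unless $|G|$ is bounded, this exceeds $|G|^{1-\kappa/3}$, and $G=X^{3}$ is a product of at most $3ML/\delta$ translates of $A$.

For the finitely many groups left, choose $\delta$ with $|G|^{\delta}<1+\frac{1}{|G|}$ for all of them. Then \eqref{eq:stuck} forces $|BA^{g}|=|B|$ for all $g$. So for distinct $a,a'\in A$, the set $B$ is invariant under right multiplication by every conjugate of $a(a')^{-1}$. These conjugates generate $G$, so $B=G$.
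\end{proof}

\begin{remark}
If one quotes the case $|A|\geq|G|^{1/500}$ from \cite[Thm.~1.3]{GLPS24}, in the manner of the earlier proofs, then \S\ref{se:dense} can be dropped and the large rank argument ends at \eqref{eq:claim}. Indeed, a translate of $B$ contains at least $\varphi(y)|y^{G}|$ elements of $y^{G}$, so Lemma~\ref{le:class} already gives $|B|\geq q^{n^{2}/400-9\delta n^{2}}\geq|G|^{1/500}$.
\end{remark}

\end{document}
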